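\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathscr F}
\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cK}{\mathscr K}
\newcommand{\cH}{\mathscr H}
\newcommand{\cL}{\mathscr L}
\newcommand{\uH}{\underline H}
\newcommand{\uS}{\underline S}
\newcommand{\uQ}{\underline Q}
\newcommand{\uN}{\underline N}
\newcommand{\uT}{\underline T}
\newcommand{\Dom}{\mathsf D}
\newcommand{\Ran}{\mathsf R}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Riesz transforms without the sector condition]
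{Riesz transforms on abstract Wiener spaces without the sector condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $-A$ generate a contraction semigroup on the Cameron--Martin space of a Gaussian measure, let $-L$ generate its second quantisation, and put $D_V=VD$, where $D$ is the Malliavin derivative and $\|Vh\|^2\eqsim[Ah,h]$. Maas and van Neerven characterised the $L^p$-boundedness of $D_V/\sqrt L$ under a sector condition on $A$. Under a weaker condition, which also holds for all hypoelliptic Ornstein--Uhlenbeck operators on $\R^d$ with an invariant probability measure, we prove the equivalence of:
\begin{enumerate}
\item the one-sided Kato inequality $\|Vh\|\lesssim\|\sqrt Ah\|$;
\item the $L^p$-boundedness of $D_V^kL^{-k/2}$ for all $k\ge1$ and $1<p<\infty$;
\item the weak type $(1,1)$ of $D_V^kL^{-k/2}$ for $k=1,2$.
\end{enumerate}
For the reverse inequality we show that the sector condition is necessary, and we obtain the endpoint $\|\sqrt Lf\|_{1,\infty}\lesssim\|D_Vf\|_1$. In both directions the first order constants have the optimal growth in $p$. We also identify the $L^p$-domains of $\sqrt L$ and $L$ in the hypoelliptic case, in finite and infinite dimensions.
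\end{abstract}

\maketitle

\section{Introduction}

Consider a centred Gaussian measure $\mu$ on a real Banach space $E$, with Cameron--Martin space $H$. By second quantisation, every $C_0$-semigroup of contractions $S(t)=e^{-tA}$ on $H$ induces a Markov semigroup $P(t)=e^{-tL}$ on $L^p(E,\mu)$. We study the Riesz inequality
\begin{equation}\label{eq:R}
\|D_Vf\|_p\lesssim\|\sqrt Lf\|_p
\end{equation}
and its reverse
\begin{equation}\label{eq:RR}
\|\sqrt Lf\|_p\lesssim\|D_Vf\|_p,
\end{equation}
where $D_V$ is the Malliavin derivative followed by a closed operator $V$. For $A=V=I$ these are Meyer's inequalities \cite{Mey}. Maas and van Neerven \cite[Theorems 2.1 and 10.1]{MN} treat operators $A=V^*BV$ with $B$ bounded and coercive. This is a sector condition: it forces $S$ and $P$ to be analytic and contractive on a sector. They show that, for $1<p<\infty$, each of \eqref{eq:R} and \eqref{eq:RR} holds as soon as it holds for linear functions, where it becomes one half of Kato's square root property for $A$.

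We strengthen their theorem in three ways.

First, we prove the characterisation of \eqref{eq:R} without the sector condition, and for Riesz transforms of all orders. In its place we assume only a regularity property of the orbits $t\mapsto VS(t)h$. This covers the operators of \cite{MN} as well as degenerate hypoelliptic operators. For example, for the kinetic operator
\begin{equation}\label{eq:kinetic}
L=-\Delta_v+v\cdot\nabla_v+x\cdot\nabla_v-v\cdot\nabla_x
\end{equation}
and the standard Gaussian measure on $\R^{2d}$, all the transforms $\nabla_v^kL^{-k/2}$ are bounded on $L^p$, $1<p<\infty$, uniformly in $d$.

Second, we show that \eqref{eq:R} and \eqref{eq:RR} together imply the sector condition. This determines, among all contraction semigroups, those for which the two-sided inequality holds.

Third, we extend both inequalities to $p=1$ in weak form, and we show that their constants are $O(p)$ as $p\to\infty$ and $O(1/(p-1))$ as $p\downarrow1$. These orders are optimal already for $A=V=I$ \cite{LC}.

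Later work in the setting of \cite{MN}, such as \cite{MN2} and the sharp functional calculus of \cite{CD}, keeps the assumption of analyticity. For nondegenerate operators on $\R^d$, the domain of $L$ was found in \cite{MPRS}, and Casarino, Ciatti and Sj\"ogren \cite{CCS} proved that the Riesz transforms are of weak type $(1,1)$ exactly up to order two. For degenerate hypoelliptic operators on $\R^d$, Farkas and Lunardi \cite{FL} proved maximal regularity in $L^2(\mu)$. Their result includes fractional smoothness in the degenerate directions, which we do not discuss. In unweighted spaces there are the second order $L^p$-estimates of \cite{BCLP} and Nystr\"om's kinetic square root estimate in $L^2$ \cite{Nys}. We know of no earlier dimension-free bounds, and of no bounds in $L^p(\mu)$ with $p\ne2$, for the Riesz transforms of degenerate hypoelliptic Ornstein--Uhlenbeck operators.

Dimension-free weak type estimates originate in the obstacle method of Ouyang, Spector and Stockdale \cite{OSS}. For $A=V=I$ the method was applied to the first order transform in \cite{GM} and to the second order transform in \cite{CCLZ}. Ouhabaz \cite{Ouh} and Ba\~nuelos, Hormozi and Volberg \cite{BHV}, the latter building on \cite{BS}, extended it to nonsymmetric generators. Our passage from $L^2$ to weak $L^1$ in \eqref{eq:R} is an instance of \cite[Section 3.2]{BHV}; what we add there is the $L^2$-estimate. The endpoint of \eqref{eq:RR} needs a variant of their decomposition for semigroups which also act on the values of a vector field, and a separate locality argument.

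Our proof of the $L^p$-estimates does not use the $R$-boundedness techniques of \cite{MN}. We localise Kato's inequality in time and convert it into an operator-valued Calder\'on--Zygmund kernel on the half-line. This kernel serves as the control in an integration by parts formula of Bismut type \cite{Bis} (see \cite{GW} for such formulas in degenerate settings), and Calder\'on's transference argument \cite{Cal} finishes the proof. For $A=I$, martingales and transference were used in other ways by Gundy \cite{Gun} and Pisier \cite{Pis}.

\section{Statement of the main results}

Spaces are real and are complexified when necessary. We write $L^p=L^p(E,\mu)$, and $\Dom_p(T)$ for the domain of an operator $T$ in $L^p$. For scalar or vector-valued $F$ we put
$$\|F\|_{p,\infty}=\sup_{\lambda>0}\lambda\,\mu(\|F\|>\lambda)^{1/p},
\qquad\text{and}\qquad p^*=\max\Big\{p,\frac p{p-1}\Big\}.$$
Tensor powers of Hilbert spaces carry the Hilbert--Schmidt norm. Constants may depend on $A$, $V$ and the order $k$. Where a dependence on $p$ is displayed, the remaining constants do not depend on $p$.

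The next three assumptions are made throughout. The first two are those of \cite{MN}.

\medskip\noindent
{\bf Assumption (A1).} {\em $\mu$ is a centred Gaussian Radon measure on a Banach space $E$, with Cameron--Martin space $(H,[\cdot,\cdot])$.}

\medskip\noindent
{\bf Assumption (A2).} {\em $\uH$ is a Hilbert space and $V:\Dom(V)\subseteq H\to\uH$ is closed, with dense domain.}

\medskip\noindent
{\bf Assumption (B1).} {\em $-A$ generates a $C_0$-semigroup of contractions $S$ on $H$, and $\Dom(A)$ is a core for $V$.}

\medskip
Let $-L$ be the generator of the second quantisation $P=\Gamma(S)$, and let $\phi_h$ be the Gaussian variable attached to $h\in H$. Put $\cD=\bigcap_n\Dom(A^n)$, and let $\cC$ consist of the functions
\begin{equation}\label{eq:cyl}
f=\varphi(\phi_{h_1},\dots,\phi_{h_n}),\qquad \varphi\in C_{\rm b}^\infty(\R^n),\quad h_j\in\cD.
\end{equation}
For such $f$ we have
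$$D^kf=\sum\partial_{j_1}\cdots\partial_{j_k}\varphi(\phi_{h_1},\dots,\phi_{h_n})\,h_{j_1}\ot\dots\ot h_{j_k},$$
and we set $D_V^kf=V^{\ot k}D^kf$. Integration by parts against $\cC\ot\Dom(V^*)^{\ot k}$ shows that $D_V^k$ is closable in $L^p$, and we keep the notation for its closure. Since $\cD$ is a core for $V$, the operator $D_V=D_V^1$ is that of \cite{MN} and does not depend on $A$.

The following assumptions are in force only where stated. The first is the sector condition of \cite{MN}.

\medskip\noindent
{\bf Assumption (A3).} {\em $A=V^*BV$ for some $B\in\cL(\uH)$ with $[BVh,Vh]\gtrsim\|Vh\|^2$.}

\medskip\noindent
{\bf Assumption (B2).} {\em $[Ah,h]\eqsim\|Vh\|^2$ for $h\in\Dom(A)$.}

\medskip\noindent
{\bf Assumption (B3).} {\em $S(t)$ converges strongly as $t\to\infty$, and
\begin{equation}\label{eq:B3}
t^3\|VAS(t)h\|^2\lesssim\int_0^t\|VS(s)h\|^2\,ds,\qquad t>0,\ h\in\cD.
\end{equation}}

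Assumption (B2) says that $\|D_Vf\|^2$ is comparable to the carr\'e du champ of $L$. In Section \ref{sec:cons} we show that (B2) and (B3) together are strictly weaker than (A3).

\begin{theorem}[Riesz transforms]\label{thm:R}
Assume {\rm(B2)} and {\rm(B3)}. Then {\rm(1)--(4)} are equivalent.
\begin{enumerate}
\item $\|Vh\|\lesssim\|\sqrt Ah\|$ for $h\in\Dom(A)$.
\item For some $1\le p<\infty$, $\|D_Vf\|_{p,\infty}\lesssim\|\sqrt Lf\|_p$ for $f\in\cC$.
\item For all $k\ge1$ and $1<p<\infty$, $\Dom_p(L^{k/2})\subseteq\Dom_p(D_V^k)$ and
$$\|D_V^kf\|_p\le C_{k,p}\|L^{k/2}f\|_p,\qquad f\in\Dom_p(L^{k/2}).$$
\item For $k=1,2$, $\|D_V^kf\|_{1,\infty}\lesssim\|L^{k/2}f\|_1$ for $f\in\cC$.
\end{enumerate}
In that case one may take $C_{k,p}=C_k\,p^*$ if $p\ge2$ or $k\le2$.
\end{theorem}

The restriction to $k\le2$ in (4) is needed even for $A=V=I$; see \cite{CCS}. The theorem is false if \eqref{eq:B3} is dropped (Section \ref{sec:counter}). We do not claim that (B3) is necessary for \eqref{eq:R}.

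\begin{theorem}[Reverse inequalities]\label{thm:RR}
Assume {\rm(B2)}. Then {\rm(1)--(4)} are equivalent.
\begin{enumerate}
\item {\rm(A3)} holds, and $\|\sqrt Ah\|\lesssim\|Vh\|$ for $h\in\Dom(A)$.
\item For some $1\le p<\infty$, $\|\sqrt Lf\|_{p,\infty}\lesssim\|D_Vf\|_p$ for $f\in\cC$.
\item For all $1<p<\infty$, $\Dom_p(D_V)\subseteq\Dom_p(\sqrt L)$ and $\|\sqrt Lf\|_p\le Cp^*\|D_Vf\|_p$.
\item $\|\sqrt Lf\|_{1,\infty}\lesssim\|D_Vf\|_1$ for $f\in\cC$.
\end{enumerate}
\end{theorem}

For $A=V=I$ the proof gives (4) with constant $2$. The two-sided result requires nothing beyond the standing assumptions.

\begin{theorem}[Domain of $\sqrt L$]\label{thm:two}
Assertions {\rm(1)--(4)} are equivalent.
\begin{enumerate}
\item {\rm(A3)} holds, $\Dom(\sqrt A)=\Dom(V)$, and $\|\sqrt Ah\|\eqsim\|Vh\|$.
\item For some $1<p<\infty$, $\Dom_p(\sqrt L)=\Dom_p(D_V)$ and $\|\sqrt Lf\|_p\eqsim\|D_Vf\|_p$.
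\item For all $1<p<\infty$, $\Dom_p(\sqrt L)=\Dom_p(D_V)$ and
$$(Cp^*)^{-1}\|D_Vf\|_p\le\|\sqrt Lf\|_p\le Cp^*\|D_Vf\|_p.$$
\item $\|D_Vf\|_{1,\infty}\lesssim\|\sqrt Lf\|_1$ and $\|\sqrt Lf\|_{1,\infty}\lesssim\|D_Vf\|_1$ for $f\in\cC$.
\end{enumerate}
\end{theorem}

When (A3) is assumed from the outset, the equivalence of (1) and (2) is contained in \cite[Theorem 2.1]{MN}, together with two reformulations in terms of $H^\infty$-calculus.

\section{Consequences}\label{sec:cons}

\subsection{Operators in divergence form}

Under (A3), both (B1) and (B2) hold, and $S$ is bounded analytic. By \cite[Section 5]{MN} there is a bounded analytic $C_0$-semigroup $\uS$ on $\overline{\Ran(V)}$ such that
\begin{equation}\label{eq:uS}
VS(t)h=\uS(t)Vh,\qquad h\in\Dom(V).
\end{equation}

\begin{proposition}\label{prop:A3}
{\rm(A3)} implies {\rm(B3)}.
\end{proposition}

\begin{proof}
A bounded analytic semigroup on a Hilbert space converges strongly. For $0<s<t/2$ we have
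$$\|VAS(t)h\|=\|\uS'(t-s)VS(s)h\|\lesssim t^{-1}\|VS(s)h\|.$$
Square this and integrate in $s$.
\end{proof}

\subsection{Hypoelliptic Ornstein--Uhlenbeck operators}

Let $A\in\cL(H)$ be accretive, put $\uH=H$ and $V=(\frac12(A+A^*))^{1/2}$, and suppose that for some $n\ge0$
\begin{equation}\label{eq:Kalman}
\|h\|\lesssim\sum_{j=0}^n\|VA^jh\|,\qquad h\in H.
\end{equation}
If $V$ has a nontrivial kernel then (A3) fails, because under (A3) $Vh=0$ implies $Ah=0$.

Every hypoelliptic operator $-L=\operatorname{tr}(\Sigma\nabla^2)+Mx\cdot\nabla$ on $\R^d$, with $\Sigma\ge0$ and with an invariant probability measure, is of this type. Indeed, in coordinates in which that measure is standard Gaussian, $A=-M^*$, $V=\sqrt\Sigma$, and \eqref{eq:Kalman} is the Kalman rank condition. The choice $H=\ell^2\oplus\ell^2$ and $A(g,h)=(h,h-g)$ covers \eqref{eq:kinetic} in all dimensions at once.

Let $-L_0$ and $-Y$ be the second quantised generators associated with $V^2$ and $\frac12(A-A^*)$. Thus $L_0=D_V^*D_V$, the operator $Y$ is of first order, and $L=L_0+Y$ on $\cC$.

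\begin{theorem}\label{thm:hypo}
Under \eqref{eq:Kalman}, all assertions of Theorem \ref{thm:R} hold. Moreover, for $1<p<\infty$,
$$\Dom_p(\sqrt L)=\Dom_p(D_V)\cap\Dom_p(\sqrt Y),\qquad \Dom_p(L)=\Dom_p(L_0)\cap\Dom_p(Y),$$
with equivalent graph norms.
\end{theorem}

\begin{proof}
{\em Step 1.} Let $y(s)=VS(s)h$, let $y_n$ be its Taylor polynomial of degree $n$ at $0$, and put $\sigma(t)=\sum_{j\le n}t^j\|VA^jh\|$. For $0\le s\le t\le1$, \eqref{eq:Kalman} gives
$$\|y(s)-y_n(s)\|+t\|y'(s)-y_n'(s)\|\lesssim t^{n+1}\|h\|\lesssim t\sigma(t).$$
Clearly $t\|y_n'(t)\|\lesssim\sigma(t)$. Since the Gram matrix of $1,s,\dots,s^n$ in $L^2(0,1)$ is invertible, $\int_0^t\|y_n\|^2\eqsim t\sigma(t)^2$. So there is $t_0>0$, independent of $h$, such that
$$t^3\|y'(t)\|^2\lesssim t\sigma(t)^2\lesssim\int_0^t\|y\|^2,\qquad t\le t_0.$$
In particular
$$\|h\|^2\lesssim2\int_0^{t_0}\|y\|^2=\|h\|^2-\|S(t_0)h\|^2.$$
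Hence $S$ is exponentially stable, and \eqref{eq:B3} follows for $t\ge t_0$ as well. As $A$ is invertible and $V$ is bounded, condition (1) of Theorem \ref{thm:R} holds.

{\em Step 2.} The symmetric case $B=I$ of \cite[Theorem 2.2]{MN} states that
$$\|L_0f\|_p\lesssim\|f\|_p+\|D_Vf\|_p+\|D_V^2f\|_p+\|V^2Df\|_p,\qquad f\in\cC.$$
By Step 1 and the boundedness of $V$, the right-hand side is $\lesssim\|f\|_p+\|Lf\|_p$. The same bound follows for $Yf=Lf-L_0f$. Since $\cC$ is a core for $L$, we get $L\subseteq L_0+Y$. The sum is accretive and $L$ is $m$-accretive, so they are equal.

{\em Step 3.} The operators $-(I+L)$ and $-(I+Y)$ generate positive contraction semigroups on $L^p$. Hence $I+L$ and $I+Y$ have bounded imaginary powers \cite[Section 10]{KW}, and the domains of their square roots are the complex interpolation spaces of exponent $\frac12$ \cite[Theorem 6.6.9]{Haa}. Steps 1 and 2 now give a continuous inclusion $\Dom_p(\sqrt L)\subseteq\Dom_p(D_V)\cap\Dom_p(\sqrt Y)$.

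From $A=2V^2-A^*$ we get inductively $VA^j=\sum_{i\le j}C_{ij}VA^{*i}$ with $C_{ij}\in\cL(H)$. So $A^*$ also satisfies \eqref{eq:Kalman}, and the inclusion applies to $L^*$ and $Y^*$ in $L^q$, where $\frac1p+\frac1q=1$. For $f\in\Dom_p(D_V)\cap\Dom_p(\sqrt Y)$ and $g\in\cC$ it follows that
\begin{align*}
|\ip{f,(I+L^*)g}|&=|\ip{f,g}+\ip{D_Vf,D_Vg}+\ip{\sqrt Yf,\sqrt{Y^*}g}|\\
&\le C_f\|\sqrt{I+L^*}g\|_q.
\end{align*}
This extends to $g\in\Dom_q(L^*)$. Therefore $f$ lies in the domain of $(\sqrt{I+L^*})^*=\sqrt{I+L}$. The norms are equivalent by the open mapping theorem.
\end{proof}

\subsection{Kato's inequality alone does not suffice}\label{sec:counter}

Let $H_n\subseteq L^2(\R_+;\C)$ be spanned by $t^je^{-t}$, $0\le j\le n$, and let $A_n=-d/dt$ on $H_n$. Then
$$\operatorname{Re}[A_nh,h]=\tfrac12|h(0)|^2,\qquad h(0)=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}(\sqrt{A_n}h)(t)\,dt.$$
Integration against $t^{-1/2}$ is unbounded on $\bigcup_nH_n$. Otherwise the Laplace transforms of $t^{-1/2}$ and of some $L^2$-function would have the same Taylor series at $1$. So there are $h_n\in H_n$ and $\eps_n>0$ with $|h_n(0)|=1$ and $\|\sqrt{A_n+\eps_n}\,h_n\|\to0$.

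Regard $H=\bigoplus_n(H_n\oplus\C)$ as a real Hilbert space. With $\tau_n=2(\|A_n\|+\eps_n)$, put
$$A=\bigoplus_n\big((A_n\oplus\eps_n)+i\tau_n\big),\qquad V=\bigoplus_n\big(\operatorname{Re}(A_n\oplus\eps_n)\big)^{1/2}.$$
Then (B1) and (B2) hold and $S(t)\to0$ strongly. On the $n$-th block $\|V\|^2\le\tau_n$ and $\|A^{-1}\|\le2/\tau_n$, so $\|Vh\|\lesssim\|\sqrt Ah\|$.

The complexification of $A$ is $A\oplus\overline A$. Place $h_n$ in the first summand, and let $g_n$ be a unit vector in the conjugate copy of the $n$-th space $\C$, with eigenvalue $\eps_n-i\tau_n$. For $f_n=\phi_{h_n}\phi_{g_n}$ the rotations cancel:
$$P(t)f_n=\phi_{\exp(-t(A_n+\eps_n))h_n}\,\phi_{g_n}.$$
The two factors are independent, so $\|\sqrt Lf_n\|_2\to0$, whereas $\|D_Vf_n\|_2^2\ge\frac12$. All $L^p$-norms are equivalent on a fixed chaos, so \eqref{eq:R} fails for every $p$.

\section{The operator $L$}\label{sec:L}

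For $f$ as in \eqref{eq:cyl}, Mehler's formula reads
$$P(t)f=\E\,\varphi(\phi_{S(t)h_1}+\gamma_1,\dots,\phi_{S(t)h_n}+\gamma_n),$$
where $\gamma$ is centred Gaussian with covariance $[h_i,h_j]-[S(t)h_i,S(t)h_j]$. It shows that $\cC$ is $P$-invariant and contained in $\Dom_p(L)$ for $1\le p<\infty$, and that
\begin{align}
D_V^kP(t)f&=\big(P(t)\ot(VS(t))^{\ot k}\big)D^kf,\label{eq:comm}\\
Lf&=\sum_j\phi_{Ah_j}\partial_j\varphi-\sum_{i,j}[Ah_i,h_j]\,\partial_i\partial_j\varphi,\label{eq:L}
\end{align}
with the derivatives evaluated at $(\phi_{h_1},\dots,\phi_{h_n})$. In particular $\cC$ is a core for $L$ and for $\sqrt L$. We have $P^*=\Gamma(S^*)$. The operators $e^{-t\sqrt L}$ are averages of the $P(s)$, so they too are positive contractions which preserve the integral.

For $h\in\cD$, the functions $n\sin(\phi_h/n)\in\cC$ converge to $\phi_h$ in the graph norms of $L$ and $D_V$. Our first order inequalities may therefore be tested on $\phi_h$, for which
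\begin{equation}\label{eq:chaos}
D_V\phi_h=Vh,\qquad\sqrt L\phi_h=\phi_{\sqrt Ah}.
\end{equation}

The chain rule extends from $\cC$ to $\Dom_2(D_V)$. Approximate $(\cdot-c)^+$ by smooth functions whose derivatives tend boundedly to $\one_{(c,\infty)}$, or to $\one_{[c,\infty)}$. For $u\in\Dom_2(D_V)$ this gives $(u-c)^+\in\Dom_2(D_V)$ and
\begin{equation}\label{eq:local}
D_V(u-c)^+=\one_{\{u>c\}}D_Vu,\qquad D_Vu=0\ \text{ a.e. on }\{u=c\}.
\end{equation}

\begin{lemma}\label{lem:eigen}
If $1\le p<\infty$, $f\in\Dom_p(L)$, $z\ne0$ and $\operatorname{Re}z\ge0$, then
$$\|\sqrt Lf-\sqrt zf\|_p\le\sqrt{2/|z|}\;\|Lf-zf\|_p.$$
\end{lemma}

\begin{proof}
We have $(\sqrt L-\sqrt z)f=(\sqrt L+\sqrt z)^{-1}(L-z)f$. Now use that $-\sqrt L$ generates a contraction semigroup and that $\operatorname{Re}\sqrt z\ge\sqrt{|z|/2}$.
\end{proof}

Whenever (B2) holds we replace $\uH$ by the separable space $\overline{\Ran(V)}$, and pass to an equivalent inner product for which
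\begin{equation}\label{eq:norm}
\|Vh\|^2=[Ah,h],\qquad h\in\Dom(A).
\end{equation}
This affects only constants. In particular it does not affect (A3), which under (B2) is equivalent to
\begin{equation}\label{eq:sector}
|[Ag,h]|\lesssim\|Vg\|\,\|Vh\|,\qquad g,h\in\cD.
\end{equation}
Indeed, if \eqref{eq:sector} holds, then $[BVg,Vh]=[Ag,h]$ defines a bounded coercive $B$. The identity extends to $g\in\Dom(A)$ and $h\in\Dom(V)$, so $A\subseteq V^*BV$, and equality follows from the maximal accretivity of $A$.

Finally, let $\cK=L^2(\R_+;\uH)$, and let $\pi_t$ be the orthogonal projection onto $\cK_t=L^2(0,t;\uH)$. For $h\in\cD$ and $0<t\le\infty$ put
$$O_th=\sqrt2\,\one_{(0,t)}VS(\cdot)h\in\cK.$$
By \eqref{eq:norm},
\begin{equation}\label{eq:energy}
\|O_th\|^2=\|h\|^2-\|S(t)h\|^2,\qquad 0<t<\infty.
\end{equation}

\section{Intermezzo I: singular and stochastic integrals}\label{sec:int1}

Let $\cH_1,\cH_2$ be separable Hilbert spaces. We call a $C^1$ function $\kappa:(0,\infty)\to\cL(\cH_1,\cH_2)$ a {\em standard kernel} if
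$$\sup_{t>0}\big(t\|\kappa(t)\|+t^2\|\kappa'(t)\|\big)+\sup_{0<a<b}\Big\|\int_a^b\kappa(t)\,dt\Big\|<\infty.$$
The adjoint of a standard kernel is standard.

\begin{lemma}\label{lem:CZ}
If $\kappa$ is standard and $1<q<\infty$, then convolution with $\one_{(\eps,T)}\kappa$ maps $L^q(\R;\cH_1)$ to $L^q(\R;\cH_2)$ with norm at most $Cq^*$, uniformly in $0<\eps<T$.
\end{lemma}

\begin{proof}
Split $\int_\eps^Te^{-i\tau t}\kappa(t)\,dt$ at $t=1/|\tau|$. Below this point write $e^{-i\tau t}=1+O(|\tau|t)$, and above it integrate by parts. This bounds the Fourier transform uniformly and settles $q=2$. The truncated kernels satisfy H\"ormander's condition uniformly, so the vector-valued Calder\'on--Zygmund theorem \cite[Theorem 5.6.1]{Gra} applies.
\end{proof}

Let $W$ be an $\uH$-cylindrical Brownian motion on a probability space $\Omega'$. Give $\Omega=E\times\Omega'$ the product measure, and let $\F_s$ be generated by the first coordinate and by $W$ up to time $s$. For $r>0$ and $\psi\in\cK_r$ put
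$$W_r(\psi)=\int_0^r[\psi(r-s),dW(s)].$$
Let $\mathscr A_r$ be the closed subspace of those $\Psi\in L^2(\Omega;\cK_r^{\ot k})$ for which $\Psi(t_1,\dots,t_k)$ is $\F_{r-\max t_i}$-measurable for almost all $(t_1,\dots,t_k)$. With $\widetilde\Psi$ the symmetrisation of $\Psi$, define the iterated It\^o integral
$$I_r(\Psi)=k!\int_{0<s_1<\dots<s_k<r}\big[\widetilde\Psi(r-s_1,\dots,r-s_k),\,dW(s_1)\ot\dots\ot dW(s_k)\big].$$
Let $b_q$ be the constant in the upper Burkholder--Davis--Gundy inequality for continuous martingales with values in a Hilbert space (see \cite{MR}). It is bounded for $1\le q\le2$. We have
\begin{equation}\label{eq:BDG}
\|I_r(\Psi)\|_{L^q(\Omega)}\le k!\,b_q^k\,\|\Psi\|_{L^q(\Omega;\cK^{\ot k})},\qquad \Psi\in\mathscr A_r,\ 1<q<\infty.
\end{equation}
To see this, apply the inequality to the outer integral, view its integrand as a $(k-1)$-fold integral with values in $L^2(0,r;\uH)$, and repeat.

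For deterministic $\Psi$, $I_r(\Psi)$ is the multiple Wiener--It\^o integral with respect to $W_r$. For $\varphi\in C_{\rm b}^\infty(\R^n)$ and $Z=(W_r(\psi_1),\dots,W_r(\psi_n))$, Gaussian integration by parts \cite[Chapter 1]{Nua} then gives
\begin{equation}\label{eq:IBP}
\E\big(\varphi(Z)I_r(\Psi)\big)=\sum\E\big(\partial_{j_1}\cdots\partial_{j_k}\varphi(Z)\big)\,[\psi_{j_1}\ot\dots\ot\psi_{j_k},\Psi].
\end{equation}

\section{Intermezzo II: an obstacle decomposition}

For $\uQ=Q\ot I$ and the Hilbert norm, part (a) below is contained in \cite[Theorem 2.1 and Section 3.1]{BHV}. We need a general dominated semigroup and a norm which need not be Hilbertian. We therefore solve only the scalar problem nonlinearly, and obtain the vector field from a linear equation.

\begin{lemma}\label{lem:obst}
Let $|\cdot|$ be an equivalent norm on a separable Hilbert space $\cH$. Let $-N$ generate a $C_0$-semigroup $Q$ of positive, integral preserving contractions on $L^2$. Let $-\uN$ generate a $C_0$-semigroup $\uQ$ on $L^2(E,\mu;\cH)$ such that $|\uQ(t)F|\le Q(t)|F|$ for all $F$ and $t$. Fix $F\in L^2(E,\mu;\cH)$ and $\lambda,\delta>0$.
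\begin{enumerate}
\item[\rm(a)] We can write $F=G+(\delta+\uN)U$ with $U\in\Dom(\uN)$, and find $u\in L^2$, such that
$$|U|\le u,\qquad\lambda\,\mu(u>0)\le\int|F|\,d\mu,\qquad\int|G|^2\,d\mu\le\lambda\int|F|\,d\mu.$$
\item[\rm(b)] Suppose that $\Dom_2(D_V)$ is $Q$-invariant and carries a seminorm $\nu\eqsim\|D_V\cdot\|_2$ which is increased neither by the $Q(t)$ nor by $w\mapsto(w-\lambda)^+$. If $|F|\in\Dom_2(D_V)$, then in {\rm(a)} we can take $u\in\Dom_2(D_V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $0<\eps\le1$ put $T=e^{-\delta\eps}Q(\eps)$ and $\uT=e^{-\delta\eps}\uQ(\eps)$. The strict contraction $w\mapsto|F|+T(w-\lambda)^+$ of $L^2$ has a fixed point $w\ge0$, and
$$\|w\|_2\le(1-e^{-\delta\eps})^{-1}\big\||F|\big\|_2.$$
Let $\theta=(w-\lambda)^+/w$, with $0/0=0$. Then $w=\sum_{n\ge0}(T\theta)^n|F|$. Hence $Z=\sum_{n\ge0}(\uT\theta)^nF$ converges, $|Z|\le w$, and $Z=F+\uT\theta Z$. Put
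$$u_\eps=\eps\theta w,\qquad g_\eps=(1-\theta)w,\qquad U_\eps=\eps\theta Z,\qquad G_\eps=(1-\theta)Z.$$
Then $g_\eps u_\eps=\lambda u_\eps$, and
\begin{gather}
|F|=g_\eps+\eps^{-1}(I-T)u_\eps,\qquad F=G_\eps+\eps^{-1}(I-\uT)U_\eps,\label{eq:disc}\\
|U_\eps|\le u_\eps,\qquad|G_\eps|\le g_\eps\le\lambda,\qquad\int g_\eps\,d\mu\le\int|F|\,d\mu.\label{eq:convex}
\end{gather}
The four families are bounded in $L^2$, so they have weak limits $u,g,U,G$ along a sequence $\eps\downarrow0$. The constraints \eqref{eq:convex} are closed and convex and pass to the limit. Testing \eqref{eq:disc} against $\Dom(N^*)$ and $\Dom(\uN^*)$ gives $u\in\Dom(N)$, $U\in\Dom(\uN)$, and
$$|F|=g+(\delta+N)u,\qquad F=G+(\delta+\uN)U.$$
In particular $\eps^{-1}(I-T)u\to|F|-g$ in norm. As $T$ is a contraction,
\begin{align*}
0\le\ip{\eps^{-1}(I-T)(u_\eps-u),u_\eps-u}&=\ip{g-g_\eps,u_\eps-u}+o(1)\\
&=\int(g-\lambda)u\,d\mu+o(1).
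\end{align*}
So $g=\lambda$ on $\{u>0\}$, and the three estimates follow from \eqref{eq:convex}.

(b) The iterates $w_0=0$, $w_{n+1}=|F|+T(w_n-\lambda)^+$ satisfy $\nu(w_n)\le(1-e^{-\delta\eps})^{-1}\nu(|F|)$. The graph of $D_V$ is weakly closed. Hence $u_\eps\in\Dom_2(D_V)$ with $\sup_\eps\|D_Vu_\eps\|_2<\infty$, and then $u\in\Dom_2(D_V)$.
\end{proof}

\section{Proof of Theorem \ref{thm:R}}

In this section (B2), (B3) and \eqref{eq:norm} are in force.

\subsection{Estimates for orbits}

\begin{lemma}\label{lem:orbit}
There is $m\ge0$ such that, for $h\in\cD$, $j\ge0$ and $0<s\le t$,
\begin{equation}\label{eq:orbit}
\|VA^jS(t)h\|\le c_j\,t^{-j-1/2}\|O_th\|,\qquad\|O_th\|\le(t/s)^m\|O_sh\|.
\end{equation}
Moreover, $S$ is bounded analytic.
\end{lemma}

\begin{proof}
Let $y=VS(\cdot)h$. The case $j=1$ is \eqref{eq:B3}. The case $j=0$ follows from it and from
$$\|y(t)\|\le\frac2t\int_{t/2}^t\|y\|+\int_{t/2}^t\|y'\|.$$
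Applying \eqref{eq:B3} to $A^jS(t/2)h$ at time $t/2$ gives $\|y^{(j+1)}(t)\|\lesssim t^{-3/2}\|y^{(j)}\|_{L^2(t/2,t)}$, and the other cases follow by induction. Next,
$$\frac d{dt}\|O_th\|^2=2\|y(t)\|^2\le2c_0^2\,t^{-1}\|O_th\|^2,$$
which gives the second estimate with $m=c_0^2$.

The strong limit $\Pi$ of $S(t)$ satisfies $\Pi S(t)=\Pi$, so it vanishes on $\Ran(A)$. By \eqref{eq:energy},
$$\|AS(t)h\|^2=2\int_t^\infty\|y'\|^2\lesssim t^{-2}\|h\|^2.$$
Hence $S$ is bounded analytic.
\end{proof}

Note that $S$ need not be contractive on any sector. Fix an integer $n\ge m+1$ and put $\Phi_T=(I-S(T))^n$.

\begin{lemma}\label{lem:Phi}
For $h\in\cD$ and $T>0$,
\begin{align}
\|VS(t)(I-\Phi_T)h\|&\lesssim T^{-1/2}\|O_Th\|,&&0<t\le T,\label{eq:Phi1}\\
\|VS(t)\Phi_Th\|&\lesssim t^{-1/2}\min\{1,T/t\}\|O_Th\|,&&t>0,\label{eq:Phi2}\\
\|\Phi_Th\|&\lesssim\|O_Th\|.\label{eq:Phi3}
\end{align}
\end{lemma}

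\begin{proof}
The operator $I-\Phi_T$ is a linear combination of $S(T),\dots,S(nT)$. So \eqref{eq:orbit} gives \eqref{eq:Phi1}, and hence \eqref{eq:Phi2} for $t\le T$. For $t\ge T$ we use
$$\Phi_Th=\int_{[0,T]^n}A^nS(s_1+\dots+s_n)h\,ds,$$
which by \eqref{eq:orbit} bounds the left-hand side of \eqref{eq:Phi2} by a multiple of $T^nt^{-n-1/2}(t/T)^m\|O_Th\|$.

Since $\Pi\Phi_T=0$, \eqref{eq:energy} gives $\|\Phi_Th\|^2=2\int_0^\infty\|VS(t)\Phi_Th\|^2\,dt$. On $(0,T)$ write $\Phi_T=I-(I-\Phi_T)$ and use \eqref{eq:Phi1}. On $(T,\infty)$ use \eqref{eq:Phi2}. This proves \eqref{eq:Phi3}.
\end{proof}

\subsection{Construction of the kernel}

Fix $k\ge1$. For $\xi$ in the algebraic tensor power $\cD^{\ot k}$ put
$$|\xi|_t=\|O_t^{\ot k}\xi\|,\qquad K(t)\xi=t^{k/2-1}(VS(t))^{\ot k}\xi,\qquad\Lambda(t)\xi=\int_0^tK(s)\xi\,ds.$$
Suppose that linear maps $M_i$ from $\cD$ to Hilbert spaces satisfy $\|M_ih\|\le a_i\|O_th\|$. Then $M_i$ is $O_t$ followed by an operator of norm at most $a_i$, and so
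$$\|(M_1\ot\dots\ot M_k)\xi\|\le a_1\cdots a_k|\xi|_t.$$
We use this without further comment. For instance, \eqref{eq:orbit} and the product rule give
\begin{equation}\label{eq:K}
\|K^{(j)}(t)\xi\|\le C_j\,t^{-1-j}|\xi|_t\quad(j\ge0),\qquad|\xi|_{4t}\lesssim|\xi|_t.
\end{equation}

The next lemma is the localised form of Kato's inequality. Its right-hand side involves the orbits only up to time $T$.

\begin{lemma}\label{lem:Kato}
If $\|Vh\|\lesssim\|\sqrt Ah\|$ on $\Dom(A)$, then $\|\Lambda(T)\xi\|\lesssim|\xi|_T$ for $T>0$ and $\xi\in\cD^{\ot k}$.
\end{lemma}

\begin{proof}
{\em Step 1.} We claim that, uniformly in $\delta>0$,
\begin{equation}\label{eq:global}
\Big\|\int_0^\infty e^{-\delta t}K(t)\xi\,dt\Big\|\lesssim\|\xi\|.
\end{equation}
By hypothesis $V$ is $\sqrt A$ followed by a bounded operator, so we may replace $V$ by $\sqrt A$. For $k=1$ the integral is then $\sqrt\pi\sqrt A(\delta+A)^{-1/2}\xi$, and the claim follows.

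Let $k\ge2$ and $M(t)=\sqrt AS(t)$. By analyticity, $\|M(t)\|\lesssim t^{-1/2}$. The operators $A$ and $A^*$ are $m$-accretive and, by Lemma \ref{lem:orbit}, sectorial of angle less than $\frac\pi2$. So McIntosh's quadratic estimates \cite[Chapter 7]{Haa} give
$$\int_0^\infty\big(\|M(t)h\|^2+\|M(t)^*h\|^2\big)\,dt\lesssim\|h\|^2.$$
Write $M_i(t)$ for $M(t)$ acting on the $i$-th factor of $H^{\ot k}$. For $\zeta\in H^{\ot k}$,
$$t^{k/2-1}\big|[M(t)^{\ot k}\xi,\zeta]\big|\lesssim\|M_1(t)\xi\|\,\|M_2(t)^*\zeta\|,$$
and \eqref{eq:global} follows by the Cauchy--Schwarz inequality.

{\em Step 2.} Let $\eta=\Phi_T^{\ot k}\xi$. Lemma \ref{lem:Phi} gives $\|\eta\|\lesssim|\xi|_T$, and $\|K(t)\eta\|\lesssim Tt^{-2}|\xi|_T$ for $t\ge T$. From
$$I-\Phi_T^{\ot k}=\sum_{i=1}^k\Phi_T^{\ot(i-1)}\ot(I-\Phi_T)\ot I^{\ot(k-i)}$$
and \eqref{eq:orbit}, \eqref{eq:Phi1}, \eqref{eq:Phi2} we get $\|K(t)(\xi-\eta)\|\lesssim(tT)^{-1/2}|\xi|_T$ for $t\le T$. Now write
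$$\Lambda(T)\xi=\int_0^TK(t)(\xi-\eta)\,dt+\int_0^\infty K(t)\eta\,dt-\int_T^\infty K(t)\eta\,dt.$$
The first and last terms are $\lesssim|\xi|_T$. The middle integral converges absolutely, so letting $\delta\downarrow0$ in \eqref{eq:global} shows that it is $\lesssim\|\eta\|\lesssim|\xi|_T$.
\end{proof}

\begin{proposition}\label{prop:kernel}
If $\|Vh\|\lesssim\|\sqrt Ah\|$ on $\Dom(A)$, there is a standard kernel $\kappa$ with values in $\cL(\cK^{\ot k},\uH^{\ot k})$ such that
$$\kappa(t)=\kappa(t)\pi_t^{\ot k},\qquad\kappa(t)O_t^{\ot k}\xi=K(t)\xi,\qquad t>0,\ \xi\in\cD^{\ot k}.$$
\end{proposition}

\begin{proof}
To retain the cancellation of $K$, we extend its primitive. By Lemma \ref{lem:Kato} and \eqref{eq:K}, for each $j\ge0$,
\begin{equation}\label{eq:Lambda}
\|\Lambda^{(j)}(t)\xi\|\le C_j'\,s^{-j}|\xi|_s,\qquad s<t<4s.
\end{equation}
For such $s$ and $t$, let $J_s(t)$ be the bounded operator on $\cK^{\ot k}$ which maps $O_s^{\ot k}\xi$ to $\Lambda(t)\xi$ and vanishes on the orthogonal complement of the range of $O_s^{\ot k}$. By \eqref{eq:Lambda} and Taylor's formula, $J_s$ is smooth in operator norm, with $\|J_s^{(j)}(t)\|\le C_j's^{-j}$. The range of $O_s^{\ot k}$ lies in $\cK_s^{\ot k}$, so
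$$J_s(t)=J_s(t)\pi_s^{\ot k},\qquad J_s(t)O_\infty^{\ot k}\xi=\Lambda(t)\xi.$$
Choose $\chi\in C_{\rm c}^\infty(1,4)$ with $\sum_{l\in\mathbb Z}\chi(2^{-l}t)=1$ for $t>0$, and put
$$J(t)=\sum_{l\in\mathbb Z}\chi(2^{-l}t)J_{2^l}(t),\qquad\kappa=J'.$$
Then $\|J^{(j)}(t)\|\lesssim t^{-j}$ for $j=0,1,2$, so $\kappa$ is standard. Only terms with $2^l<t$ contribute, so $\kappa(t)=\kappa(t)\pi_t^{\ot k}$. Differentiating $J(t)O_\infty^{\ot k}\xi=\Lambda(t)\xi$ gives the remaining identity.
\end{proof}

\subsection{The $L^p$-estimates}

Assume (1). Let $1<p<\infty$ and $\frac1p+\frac1q=1$. In the notation of Section \ref{sec:int1}, put
$$X_r(h)=\phi_{S(r)h}+W_r(O_rh),\qquad r\ge0,\ h\in\cD.$$
By \eqref{eq:energy}, $(X_r(h))_{h\in\cD}$ has the law of $(\phi_h)_{h\in\cD}$ for each $r$. For $f$ as in \eqref{eq:cyl}, the variable $f(X_r):=\varphi(X_r(h_1),\dots,X_r(h_n))$ therefore has the law of $f$. It is continuous in $r$ with values in $L^2(\Omega)$, and we choose a jointly measurable version. For $0<t\le r$ we have
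$$X_r(h)=X_{r-t}(S(t)h)+W_r(O_th).$$
The first term is $\F_{r-t}$-measurable, and the restriction of $W_r$ to $\cK_t$ is independent of $\F_{r-t}$. So Mehler's formula and \eqref{eq:energy} give
$$\E(f(X_r)\mid\F_{r-t})=(P(t)f)(X_{r-t}).$$

Let $v\in\uH^{\ot k}$. By Proposition \ref{prop:kernel}, $\kappa(t)^*v\in\cK_t^{\ot k}$. Apply \eqref{eq:IBP} conditionally on $\F_{r-t}$, with $\psi_j=O_th_j$. Using the proposition once more, and then \eqref{eq:comm}, we obtain
\begin{equation}\label{eq:Bismut}
\begin{aligned}
\E\big(f(X_r)I_r(\kappa(t)^*v)\bigm|\F_{r-t}\big)
&=\big[\kappa(t)O_t^{\ot k}\,((P(t)\ot I)D^kf)(X_{r-t}),v\big]\\
&=t^{k/2-1}\big[(D_V^kP(t)f)(X_{r-t}),v\big].
\end{aligned}
\end{equation}

Fix $0<\eps<T$ and a finite sum $G=\sum_ig_i\ot v_i$ with $g_i\in\cC$ and $v_i\in\uH^{\ot k}$. For $r\ge T$ put
$$R_{\eps,T}f=\int_\eps^Tt^{k/2-1}D_V^kP(t)f\,dt,\qquad\Psi_r=\int_\eps^T\kappa(t)^*G(X_{r-t})\,dt.$$
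The integrand $\kappa(t)^*G(X_{r-t})$ is $\F_{r-t}$-measurable and takes values in $\cK_t^{\ot k}$. Hence it belongs to $\mathscr A_r$, and $I_r$ maps it to $\sum_ig_i(X_{r-t})I_r(\kappa(t)^*v_i)$. The operator $I_r:\mathscr A_r\to L^2(\Omega)$ is bounded, so it commutes with the integral in $t$. Thus \eqref{eq:Bismut} yields
$$\ip{R_{\eps,T}f,G}=\E\big(f(X_r)I_r(\Psi_r)\big),\qquad r\ge T.$$
By H\"older's inequality and \eqref{eq:BDG},
$$|\ip{R_{\eps,T}f,G}|^q\le\big(k!\,b_q^k\|f\|_p\big)^q\,\E\|\Psi_r\|^q.$$
We average this over $r\in(T,2T)$. On that interval, $r\mapsto\Psi_r$ is the convolution of $\one_{(\eps,T)}\kappa^*$ with $s\mapsto\one_{(0,2T)}(s)G(X_s)$. Lemma \ref{lem:CZ}, applied path by path, gives
$$\frac1T\int_T^{2T}\E\|\Psi_r\|^q\,dr\le\frac{(Cq^*)^q}T\int_0^{2T}\E\|G(X_s)\|^q\,ds=2(Cq^*)^q\|G\|_q^q.$$
Since $q^*=p^*$, we conclude that
\begin{equation}\label{eq:trunc}
\|R_{\eps,T}f\|_p\le C_k\,b_q^k\,p^*\|f\|_p,\qquad f\in\cC.
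\end{equation}

By \eqref{eq:comm} and the bound $\|VS(t)h\|^2\le\|Ah\|\|h\|$, the function $t\mapsto D_V^kP(t)f$ is bounded in $L^p$. So \eqref{eq:trunc} also holds for $\eps=0$. For $\delta>0$, the closedness of $D_V^k$ gives
$$c\,D_V^k(\delta+L)^{-k/2}f=\int_0^\infty e^{-\delta t}t^{k/2-1}D_V^kP(t)f\,dt=\int_0^\infty\delta e^{-\delta T}R_{0,T}f\,dT,$$
where $c=\int_0^\infty e^{-t}t^{k/2-1}\,dt$. By \eqref{eq:trunc}, density and closedness, $\Dom_p((\delta+L)^{k/2})\subseteq\Dom_p(D_V^k)$, and on this domain
$$\|D_V^ku\|_p\le c^{-1}C_kb_q^kp^*\|(\delta+L)^{k/2}u\|_p.$$
The domain equals $\Dom_p(L^{k/2})$, and $(\delta+L)^{k/2}u\to L^{k/2}u$ as $\delta\downarrow0$ \cite[Section 3.1]{Haa}. This proves (3). For $p\ge2$ the constants $b_q$ are bounded, which gives the stated growth in that range.

\subsection{Completion of the proof}

Assume (3), and let $k\in\{1,2\}$ and $N=L^{k/2}$. The operators $R_\delta=D_V^k(\delta+N)^{-1}$ are bounded on each $L^p$, $1<p<\infty$, uniformly in $\delta>0$.

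If $U\in\Dom_2(N)$, then $D_V^kU=0$ a.e.\ on $\{U=0\}$. For $k=1$ this is \eqref{eq:local}. For $k=2$, approximate $U$ from $\cC$ in the graph norm of $L$. By (3), each coordinate of $D_VU$ then lies in $\Dom_2(D_V)$, and its gradient is the corresponding row of $D_V^2U$. So \eqref{eq:local} can be applied twice.

We now argue as in \cite{OSS,BHV}. Apply Lemma \ref{lem:obst}(a) to $F\in L^2$, with $\cH=\R$ and $\uN=N$. Then $R_\delta F=R_\delta G$ on $\{u=0\}$, so
\begin{equation}\label{eq:weak}
\lambda\,\mu(\|R_\delta F\|>\lambda)\le\lambda\,\mu(u>0)+\lambda^{-1}\|R_\delta G\|_2^2\le\big(1+\|R_\delta\|_{2\to2}^2\big)\int|F|\,d\mu.
\end{equation}
Taking $F=(\delta+N)f$ and letting $\delta\downarrow0$ proves (4). Marcinkiewicz interpolation between $p=1$ and $p=3$ gives $\|R_\delta\|_{p\to p}\le C/(p-1)$ for $1<p\le2$, which is the remaining bound on $C_{k,p}$.

Finally, (4) implies (2) with $p=1$. By \eqref{eq:chaos}, (2) implies (1) on $\cD$, and hence on $\Dom(A)$. \qed

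\section{Proofs of Theorems \ref{thm:RR} and \ref{thm:two}}

\begin{proof}[Proof of Theorem \ref{thm:RR}]
Each of (3) and (4) clearly implies (2).

\smallskip
(2)$\Rightarrow$(1). By \eqref{eq:chaos} it suffices to prove \eqref{eq:sector}. Note that (2) extends to complex-valued $f$, with a larger constant. Let $a,b\in\cD$ satisfy $\|Va\|\le1$, $\|Vb\|\le1$ and $\omega:=[Ab,a]\ne0$. Fix $\chi\in C_{\rm c}^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. For large $n$ put
$$\xi=n\phi_a-n^2\|a\|^2,\qquad f=\chi(\xi)e^{in\phi_b},\qquad\rho=\mu(|\xi|\le2)^{1/p}.$$
By \eqref{eq:L} and \eqref{eq:norm},
\begin{align*}
e^{-in\phi_b}Lf={}&in\phi_{Ab}\chi(\xi)+n\phi_{Aa}\chi'(\xi)\\
&-n^2\big(\|Va\|^2\chi''+2i[Va,Vb]\chi'-\|Vb\|^2\chi\big)(\xi).
\end{align*}
If $g\in H$ has component $g^\perp$ orthogonal to $a$, then
$$n\phi_g=n^2[g,a]+\|a\|^{-2}[g,a]\,\xi+n\phi_{g^\perp},$$
and $\phi_{g^\perp}$ is independent of $\xi$. We use this with $g=Ab$ and $g=Aa$. Also, the density of $\xi$ is proportional to $\exp(-x-x^2/(2n^2\|a\|^2))$. Consequently, for all $n$ beyond a threshold depending on $a$, $b$ and $p$,
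$$\|Lf-i\omega n^2f\|_p\le Cn^2\rho,\qquad\|D_Vf\|_p\le Cn\rho,\qquad\|f\|_{p,\infty}\ge\rho/C,$$
where $C$ depends only on $\chi$. Lemma \ref{lem:eigen} with $z=i\omega n^2$ and (2) now give
$$|\omega|^{1/2}n\rho\lesssim\|\sqrt Lf\|_{p,\infty}+\|\sqrt Lf-\sqrt zf\|_p\lesssim n\rho+|\omega|^{-1/2}n\rho.$$
So $|\omega|$ is bounded independently of $a$ and $b$, and \eqref{eq:sector} follows by homogeneity.

\smallskip
(1)$\Rightarrow$(3). This is the usual duality argument; compare \cite[Section 10]{MN}. The adjoint $A^*=V^*B^*V$ satisfies (A3), and the inequality in (1) extends to $\Dom(V)$. For $h\in\Dom(A^*)$ we therefore have
$$\|Vh\|^2=[\sqrt Ah,\sqrt{A^*}h]\lesssim\|Vh\|\,\|\sqrt{A^*}h\|.$$
By Proposition \ref{prop:A3} and Theorem \ref{thm:R}, applied to $A^*$, the operators
$$R_\delta=D_V(\delta+\sqrt{L^*})^{-1},\qquad\delta>0,$$
have norm at most $Cq^*$ on $L^q$. Let $f\in\cC$ and $F=BD_Vf$. By \cite[Section 4]{MN} we have $\ip{Lf,g}=\ip{F,D_Vg}$ for $g\in\Dom_2(D_V)$. Hence
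\begin{equation}\label{eq:adj}
R_\delta^*F=(\delta+\sqrt L)^{-1}Lf\longrightarrow\sqrt Lf\quad\text{in }L^p\text{ as }\delta\downarrow0.
\end{equation}
This gives (3) on $\cC$, which is a core for $D_V$.

\smallskip
(1)$\Rightarrow$(4). We keep $R_\delta$, $f$ and $F$. Let $\uS_*$ be the semigroup associated with $A^*$ by \eqref{eq:uS}. By \eqref{eq:comm} and closure, on $\Dom_2(D_V)$ we have
\begin{equation}\label{eq:inter}
D_VP(t)=(P(t)\ot\uS(t))D_V,\qquad D_VP^*(t)=(P^*(t)\ot\uS_*(t))D_V.
\end{equation}
The operators $\uS_*(t)^*$ are contractions for the equivalent norm
$$|v|=\sup_{t\ge0}\|\uS_*(t)^*v\|\ge\|v\|.$$
Let $N=\sqrt L$, and let $\uN$ be the square root of the negative generator of $P\ot(\uS_*)^*$. By positivity and subordination, the hypotheses of Lemma \ref{lem:obst}(a) hold. Those of (b) hold with
$$\nu(w)=\Big\|\sup_{t\ge0}\|\uS(t)D_Vw\|\Big\|_2,$$
by \eqref{eq:inter} and \eqref{eq:local}. Here $|F|\in\Dom_2(D_V)$, since $|F|$ is a bounded Lipschitz function of finitely many $\phi_h$ with $h\in\cD$. We obtain $F=G+(\delta+\uN)U$ with $\|U\|\le u$ and $u\in\Dom_2(D_V)$.

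Put $\beta=R_\delta^*(F-G)\in L^2$. For $\psi\in\Dom_2(D_V)$, \eqref{eq:inter} gives $R_\delta\psi=(\delta+\uN^*)^{-1}D_V\psi$, and therefore
$$\ip{\beta,\psi}=\ip{U,D_V\psi}.$$
We claim that $\beta=0$ a.e.\ on $\{u=0\}$. Take $\psi=g\,(1-nu)^+$ with $g\in\cC$. By the product rule, \eqref{eq:local} and $\|U\|\le u$,
$$|\ip{\beta,g(1-nu)^+}|\le\frac1n\|D_Vg\|_1+\|g\|_\infty\int_{\{0<u<1/n\}}\|D_Vu\|\,d\mu.$$
Letting $n\to\infty$ gives $\int_{\{u=0\}}\beta g\,d\mu=0$ for all $g\in\cC$, which proves the claim.

Thus $R_\delta^*F=R_\delta^*G$ on $\{u=0\}$. As in \eqref{eq:weak},
$$\|R_\delta^*F\|_{1,\infty}\le\big(1+\|R_\delta\|_{2\to2}^2\big)\int|F|\,d\mu\lesssim\|D_Vf\|_1,$$
and (4) follows from \eqref{eq:adj}. If $A=V=I$, then $|F|=\|Df\|$ and $\|R_\delta\|_{2\to2}\le1$, so the constant is $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Proposition \ref{prop:A3} and Theorems \ref{thm:R} and \ref{thm:RR}, (1) implies (3) and (4). Clearly (3) implies (2).

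Assume (2), or assume (4) and put $p=1$. We first derive (B2). Let $h\in\cD$, $\alpha=[Ah,h]$ and $f_n=e^{in\phi_h}$. By \eqref{eq:L}, $Lf_n=(\alpha n^2+in\phi_{Ah})f_n$. For $\eps>0$, Lemma \ref{lem:eigen} with $z=(\alpha+\eps)n^2$ gives
$$\limsup_{n\to\infty}\big\|n^{-1}\sqrt Lf_n-\sqrt{\alpha+\eps}\,f_n\big\|_p\le\sqrt{2\eps}.$$
Hence $n^{-1}|\sqrt Lf_n|\to\sqrt\alpha$ in $L^p$. On the other hand, $n^{-1}\|D_Vf_n\|=\|Vh\|$ everywhere. The two assumed inequalities therefore give $[Ah,h]\eqsim\|Vh\|^2$ on $\cD$, and so on $\Dom(A)$.

Now Theorem \ref{thm:RR} yields (A3), and \eqref{eq:chaos} yields $\|\sqrt Ah\|\eqsim\|Vh\|$ on $\cD$. Since $\cD$ is a core for both $\sqrt A$ and $V$, (1) follows.
\end{proof}

\end{document}
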